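# A sharp gap above one half for critical exponents of invariant random subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gekhtman and Levit proved that an infinite discrete invariant random subgroup of a hyperbolic locally compact group with a uniform lattice has critical exponent greater than half the ambient exponent $\delta$. We show that the excess is at least $c\sqrt p\,e^{-\delta L/4}$, where $p$ is the probability of containing an element of infinite order and displacement at most $L$. Both exponents are optimal. We also extend both parts of their theorem to groups with contracting elements, with no assumption of cocompactness, a lattice, or discreteness. Finally, we prove the strict inequality for every word metric on a finitely generated acylindrically hyperbolic group.

## 1. Introduction

Let $X$ be a proper geodesic metric space with base point $o$, and write $|g|=d(o,go)$. For a closed subgroup $H\le \mathrm{Isom}(X)$ with a left Haar measure, put
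$$P_H(s)=\int_H e^{-s|h|}\,dh,\qquad \delta_H=\inf\{s\ge0:P_H(s)<\infty\}.$$
The group $H$ is of *divergence type* if $\delta_H<\infty$ and $P_H(\delta_H)=\infty$. An *invariant random subgroup* (IRS) of $G$ is a random closed subgroup whose law is invariant under conjugation.

### Known results

**Theorem** (Gekhtman–Levit [GL1]). *Let $X$ be Gromov hyperbolic. Let $G\le\mathrm{Isom}(X)$ be closed, non-elementary and cocompact, with a uniform lattice, so that $\delta_G=\dim_{\rm H}\partial X$. If $H$ is an infinite discrete IRS of $G$, then almost surely $\delta_H>\delta_G/2$, and $\delta_H=\delta_G$ if $H$ is of divergence type.*

The strongest related results I know are the following.

* Gekhtman and Levit [GL2] treat discrete stationary random subgroups, with entropy over drift in place of $\delta_G$. They still assume hyperbolicity and a uniform lattice.
* For *normal* subgroups of discrete groups of divergence type with a contracting element, both conclusions are due to Coulon [Cou] and Yang [Ya], following [MYJ, AC].
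* For *confined* subgroups, the strict inequality is proved in [CGYZ] for groups with a contracting element and purely exponential growth. Ding and Yang [DY1, DY2] prove it for word metrics on acylindrically hyperbolic groups. An IRS need not be confined.
* For regular trees there are explicit gaps. Abért, Glasner and Virág [AGV] bound the excess spectral radius of a $(q+1)$-regular unimodular random graph from below by a constant times $L^{-1}(16q^3)^{-L}$ times the density of nontrivial $L$-cycles. Paschke [Pa] found the optimal bound for transitive graphs.

### New results

An isometry $a$ is *contracting* if $n\mapsto a^no$ is a quasi-isometric embedding and, for some $C$, every geodesic at distance at least $C$ from $\langle a\rangle o$ has nearest-point projection to $\langle a\rangle o$ of diameter at most $C$. Two such isometries $a,b$ are *independent* if $d(a^mo,b^no)\to\infty$ as $|m|+|n|\to\infty$.

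**Standing assumption** (except in Theorem E). $G$ is a closed subgroup of $\mathrm{Isom}(X)$ containing three pairwise independent contracting elements $a_1,a_2,a_3$. We fix a left Haar measure $\mathrm{vol}$ on $G$.

This covers all closed groups of general type on proper hyperbolic spaces. It also covers all discrete groups that have a contracting element and are not virtually cyclic.

**Theorem A.** *Let $H$ be an almost surely non-compact IRS of $G$. Almost surely:*

1. *$\delta_H\ge\delta_G/2$, and the inequality is strict if $G$ is of divergence type;*
2. *if $G$ is unimodular and $H$ is of divergence type, then $\delta_H=\delta_G$.*

The groups of [GL1] are unimodular and of divergence type, so Theorem A contains the theorem of [GL1].

The main result is quantitative. Call a set *separated* if distinct points are at distance greater than $1$. Let $n_H(L)$ be the largest size of a separated subset of $\{ho:h\in H,\ L-1<|h|<L+1\}$.

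**Theorem B.** *There is $L_0$, and for each compact interval $I\subset(0,\infty)$ a constant $C$, with the following property. If $s\in I$ and $H$ is an IRS of $G$ with $\delta_H\le s$ almost surely, then*
$$\mathbb E\min\{1,\ e^{-sL}n_H(L)\}\le \frac{C}{P_G(2s)^2}\qquad\text{for all }L\ge L_0 .$$
*Here $1/\infty=0$.*

Let $p_L$ be the probability that $H$ contains an element $h$ with $|h|\le L$ and $\langle h\rangle o$ unbounded. For discrete $H$, the last condition means that $h$ has infinite order.

**Corollary C.** *Suppose that $\delta_G<\infty$ and $\inf_{r\ge1}e^{-\delta_Gr}\,\mathrm{vol}\{|g|\le r\}>0$. There is $c>0$ such that, for every ergodic non-compact IRS $H$ and every $L>0$,*
$$\boxed{\ \delta_H\ \ge\ \frac{\delta_G}{2}+c\,\sqrt{p_L}\;e^{-\delta_GL/4}.\ }$$

The hypothesis holds for every cocompact $G$, by submultiplicativity of volume growth. It also holds for mapping class groups acting on Teichmüller space [ABEM].

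For a torsion-free discrete IRS of a rank one simple Lie group, the corollary says that $\lambda_0(X)-\lambda_0(H\backslash X)\ge c^2p_Le^{-\delta_GL/2}$. For Schreier graphs of free groups it gives an excess spectral radius of order at least $p_L\,q^{-L/2}$.

**Theorem D** (optimality).

1. *Let $(X,G)$ be any pair as in the Gekhtman–Levit theorem. Let $\mathrm{gap}(L)$ be the infimum of $\delta_H-\delta_G/2$ over ergodic discrete IRSs with $p_L=1$. Then $\mathrm{gap}(L)=e^{-(\delta_G/4+o(1))L}$ as $L\to\infty$. The upper bound is realised by normal subgroups of any given uniform lattice.*
2. *Let $G=F_2$ act on its Cayley tree. There is $C$ such that, for all $p\in(0,1]$ and all integers $L\ge C$, some ergodic IRS has $p_L\ge p$ and $\delta_H\le\delta_G/2+C\sqrt p\,e^{-\delta_GL/4}$.*

In particular, every non-elementary discrete cocompact group $\Gamma$ on a proper geodesic hyperbolic space has infinite normal subgroups $N$ with $\delta_N/\delta_\Gamma\to1/2$. This answers a question of Gekhtman [B+, Question 4.3]. The answer was known for free groups [Gr] and in $\mathbb H^2$ [BMT].

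**Theorem E.** *Let $G$ be a finitely generated acylindrically hyperbolic group, acting on its Cayley graph for any finite generating set. Every almost surely infinite IRS $H$ satisfies $\delta_H>\delta_G/2$ almost surely.*

As in [MYJ, GL1], the factor $1/2$ comes from counting conjugates. The main new tool is a deterministic Hardy-type inequality, Proposition 4, which replaces the maximal ergodic theorem of [GL1]. Applying it twice produces the square in Theorem B.

## 2. Geometry

Balls are closed, and $H^g=g^{-1}Hg$. For each $r$, properness bounds $\mathrm{vol}\{g:go\in B(x,r)\}$ and the size of separated subsets of $Go\cap B(x,r)$, uniformly in $x$. We use this without comment.

By left invariance, $P_H(s)<\infty$ if and only if the sums $\sum_{z\in Z}e^{-sd(o,z)}$ over finite separated sets $Z\subset Ho$ are bounded. The supremum of these sums is lower semicontinuous in $H$. Hence $\delta_H\le\delta_G$, and both $\delta_H$ and divergence type are Borel conjugacy invariants. Conditioning an IRS on them gives another IRS.

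The first lemma packages standard properties of contracting axes.

**Lemma 1.** *There are $D\ge1$, $n_0\in\mathbb N$ and Borel functions $\rho_1,\rho_2,\rho_3:X\to[0,10]$, vanishing at $o$, such that:*

* **(G1)** *if $|\rho_i(x)-\rho_i(y)|>1$, then $d(x,y)>1$ and every geodesic from $x$ to $y$ meets $B(o,D)$;*
* **(G2)** *the sets $V_i=\overline{\{\rho_i>1\}}$ are pairwise disjoint;*
* **(G3)** *if $\rho_i(x)\le9$ and $|n|\ge n_0$, then $\rho_i(a_i^nx)=10$.*

*Proof.* Let $A_i=\langle a_i\rangle o$, and let $C$ be a common contraction constant. Let $\pi_i(x)$ be the least $n$ with $d(x,a_i^no)=d(x,A_i)$. Then $\pi_i(o)=0$ and $\pi_i(a_i^nx)=\pi_i(x)+n$. Choose an integer $K$ such that $\pi_i$ varies by at most $K$ along any geodesic at distance at least $C$ from $A_i$. Enlarging $K$, the same holds along any geodesic of length at most $1$.

We claim that, for some $K'$,
$$\pi_i(x)\le n<\pi_i(y)-K\ \Longrightarrow\ \text{every geodesic $[x,y]$ meets }B(a_i^no,K').\tag{1}$$
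Indeed, the geodesic contains a point $z$ with $n-K\le\pi_i(z)\le n$. Between $z$ and $y$ it must come within $C$ of $A_i$. At the first such point, $\pi_i$ is within $2K$ of $n$. This proves (1).

Suppose $i\ne j$ and both $|\pi_i(x)|$ and $|\pi_j(x)|$ are large. By (1), a long initial segment of $[o,x]$ lies uniformly close to both $A_i$ and $A_j$, contradicting independence. So there is an integer $M\ge K$ such that each $x$ satisfies $|\pi_i(x)|>M-K$ for at most one $i$.

Put $\rho_i=\min\{10,|\pi_i|/M\}$. Then (G2) holds, and (G3) holds with $n_0=19M$. In the situation of (G1), statement (1) applies, possibly after exchanging $x$ and $y$, with some $|n|\le10M+1$. This gives $D$. ∎

By ping-pong, $a_1^{n_0}$ and $a_2^{n_0}$ freely generate a free group whose orbit map is injective with separated image. Thus $\delta_G>0$.

Put $U_i=\{\rho_i>4\}$. Call $h\in G$ *$i$-transverse* if $|h|>2D$ and $h^{\pm1}o\notin V_i$. This is an open condition. By (G2), every $h$ with $|h|>2D$ is $i$-transverse for some $i$.

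**Lemma 2.**

(a) *If $d(o,z)>2D$ and some geodesic $[o,y]$ meets $B(z,D)$, then $|\rho_i(y)-\rho_i(z)|\le2$.*

(b) *Let $h$ be $i$-transverse and $x,y\in U_i$. Then $\rho_i(hy)\le3$, every geodesic $[x,hy]$ meets both $B(o,D)$ and $B(ho,D)$, and*
$$d(x,hy)\ge d(x,o)+|h|+d(o,y)-4D.$$

*Proof.* (a) Take $z'\in[o,y]\cap B(z,D)$. The geodesics $[z,z']$ and $[z',y]$ avoid $B(o,D)$. Apply (G1) twice.

(b) By (G1), every geodesic $[h^{-1}o,y]$ meets $B(o,D)$. So every geodesic $[o,hy]$ meets $B(ho,D)$, and (a) gives $\rho_i(hy)\le3$. By (G1), every geodesic $[x,hy]$ meets $B(o,D)$. These facts give the inequality. The same argument for $h^{-1}$ shows that $[x,hy]$ meets $B(ho,D)$. ∎

## 3. A Hardy inequality

In Sections 3 and 4, $s$ lies in a compact interval $I\subset(0,\infty)$. Implicit constants depend only on $X,o,G,\mathrm{vol}$ and $I$. Fix $i$, and write $\rho=\rho_i$ and $U=U_i$. Put
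$$d\lambda(g)=e^{-2s|g|}dg,\qquad P=\lambda(G)=P_G(2s),$$
$$E=\{g\in G:\rho(g^{-1}o)>5\},\qquad \mathcal C(g)=g(X\setminus U).$$
Write $g\prec y$ if $g\in E$ and $y\in\mathcal C(g)$. In that case every geodesic $[o,y]$ meets $B(go,D)$, by (G1). Let $\alpha(g)=\mathrm{vol}\{w:w\prec go\}$.

**Lemma 3.** *We have $\lambda(E)\gtrsim P$, also when $P=\infty$. If $P<\infty$, there is a Borel set $W\subset E$ such that*
$$\lambda(W)\gtrsim P,\qquad \alpha\gtrsim P\ \text{ on }W,\qquad \mathrm{vol}\{g\in W:g\prec y\}\lesssim P\ \text{ for all }y\in X.$$

*Proof.* Let $E'=\{k:|k|>2D,\ \rho(ko)\le4,\ \rho(k^{-1}o)>7\}$, a subset of $E$.

Fix $j\neq i$. By (G2) and (G3), for each $x\in X$ some $f\in\{1,a_j^{n_0}\}$ has $\rho(fx)\le1$, and then $\rho(a_i^{n_0}fx)=10$. So for each $g\in G$ there are $f,f'$ in a fixed finite set with $\rho(fgo)\le1$ and $\rho(f'g^{-1}o)=10$. If $|g|$ is large, (G1) gives $fgf'^{-1}\in E'$.

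Thus finitely many two-sided translates of $E'$ cover the complement of a compact set. That compact set has a left translate disjoint from itself, so $\lambda(E')\gtrsim P$.

Now assume $P<\infty$. Let $w\in E$ and $k\in E'$. Then $w\prec wko$, so every geodesic $[o,(wk)^{-1}o]$ meets $B(k^{-1}o,D)$. Lemma 2(a) gives $wk\in E$. Therefore
$$\int_E\alpha\,d\lambda\ge\lambda(E)\lambda(E')\gtrsim P^2 .$$
If $w,w'\prec go$, then $|w|+|w^{-1}w'|+|w'^{-1}g|\le|g|+4D$, possibly after exchanging $w$ and $w'$. Hence $\int\alpha^2d\lambda\lesssim P^3$. By Cauchy–Schwarz, there is a constant $c>0$ with $\lambda(E\cap\{\alpha\ge cP\})\ge cP$.

Let $\hat\alpha(g)=\mathrm{vol}\{w:|w|+|w^{-1}g|\le|g|+4D+2\}$. Then $\int\hat\alpha\,d\lambda\lesssim P^2$. By Markov's inequality, for a large constant $C$ the set
$$W=E\cap\{\alpha\ge cP\}\cap\{\hat\alpha\le CP\}$$
has $\lambda(W)\ge cP/2$.

Finally fix $y$ and a geodesic $[o,y]$. For each $g\in W$ with $g\prec y$, choose a point of this geodesic within $D$ of $go$. Choose $g_*$ whose point is furthest from $o$, up to an error of $1$. Every such $g$ then satisfies $|g|+|g^{-1}g_*|\le|g_*|+4D+2$. So these elements have total volume at most $\hat\alpha(g_*)\le CP$. ∎

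For a Borel measure $\omega$ on $X$, put $Q(x)=\int e^{-sd(x,y)}d\omega(y)$. If $0<Q(o)<\infty$, define
$$b_\omega(g)=\frac1{Q(go)}\int_{\mathcal C(g)}e^{-sd(go,y)}\,d\omega(y).$$

**Proposition 4.** *If $P<\infty$, then $\int_Wb_\omega\,d\lambda\lesssim1$, uniformly in $\omega$.*

*Proof.* The argument is a coarse form of the ground-state proof of Hardy's inequality. Put $d\nu(y)=e^{-sd(o,y)}d\omega(y)$ and
$$\widehat{\mathcal C}(w)=\{y:|w|+d(wo,y)\le d(o,y)+4D\},\qquad m(w)=e^{2s|w|}\,\nu(\widehat{\mathcal C}(w)).$$
If $g\in E$ and $w\prec go$, the triangle inequality gives $\mathcal C(g)\subset\widehat{\mathcal C}(w)$.

If $w\prec go$ and $y\in\widehat{\mathcal C}(w)$, then $d(go,y)\le d(go,wo)+d(wo,y)$ gives
$$2|w|\le|g|+d(o,y)-d(go,y)+6D.$$
The elements $w\prec go$ with $|w|$ in a given unit interval have bounded volume, since $wo$ lies near a fixed geodesic $[o,go]$. Summing a geometric series for each $y$, we get
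$$\int_{w\prec go}m(w)\,dw\lesssim\int e^{s(|g|+d(o,y)-d(go,y))}d\nu(y)=e^{s|g|}Q(go).$$
Also $\nu(\mathcal C(g))\ge e^{-s|g|}b_\omega(g)Q(go)$. Hence
$$b_\omega(g)\,e^{-2s|g|}\int_{w\prec go}m(w)\,dw\lesssim\nu(\mathcal C(g)).$$

If $g\in E$ and $b_\omega(g)>0$, then $m(w)>0$ for all $w\prec go$. The Cauchy–Schwarz inequality $\alpha(g)^2\le\int m\cdot\int m^{-1}$ therefore gives, for all $g\in E$,
$$b_\omega(g)\,\alpha(g)^2e^{-2s|g|}\lesssim\nu(\mathcal C(g))\int_{w\prec go,\ m(w)>0}\frac{dw}{m(w)}.\tag{2}$$
For fixed $w$, the last property in Lemma 3 gives
$$\int_{g\in W,\ w\prec go}\nu(\mathcal C(g))\,dg\lesssim P\,\nu(\widehat{\mathcal C}(w))=P\,e^{-2s|w|}m(w).$$
Integrating (2) over $W$ now yields $P^2\int_Wb_\omega\,d\lambda\lesssim P\int e^{-2s|w|}dw=P^2$. ∎

## 4. Proofs of Theorem B, Theorem A(1) and Corollary C

For a closed subgroup $H\le G$, let $\Pi_H$ be the supremum of $\sum_{z\in Z}e^{-sd(o,z)}$ over finite separated sets $Z\subset Ho\setminus B(o,2D)$. Define $\Pi_H^i$ and $n^i_H(L)$ like $\Pi_H$ and $n_H(L)$, using only points $ho$ with $h\in H$ $i$-transverse. All these functions are lower semicontinuous in $H$.

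Put $L_0=6D+1$ and let $L\ge L_0$. Then
$$\Pi_H^i\le\Pi_H\le\sum_i\Pi^i_H,\qquad n_H(L)\le\sum_in_H^i(L).$$
Write $\chi^i_H=\min\{1,e^{-sL}n^i_H(L)\}$. Implicit constants do not depend on $L$.

**Lemma 5.** *Let $\delta_H<s$, and let $\omega$ be the image of Haar measure on $H$ under $h\mapsto ho$. For all $g\in G$,*
$$b_\omega(g)\gtrsim\frac{\Pi^i_{H^g}}{1+\Pi_{H^g}}\qquad\text{and}\qquad b_\omega(g)\gtrsim\chi^i_{H^g}.$$

*Proof.* We use only that $\omega$ is $H$-invariant and $0<Q(o)<\infty$. Translating by $g^{-1}$, we may therefore assume $g=1$.

Let $A_0\subset H$ be a finite set of $i$-transverse elements with distinct, separated orbit points. Go through $A_0$ in order of increasing $|h|$, and keep $h$ if $hU$ is disjoint from the translates already kept. Call the resulting set $A$, and put $\beta=\sum_{h\in A}e^{-s|h|}$.

By Lemma 2(b), the disjoint sets $hU$, $h\in A$, lie in $X\setminus U$. By invariance of $\omega$,
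$$\int_{X\setminus U}e^{-sd(o,y)}d\omega\ge\beta\int_Ue^{-sd(o,y)}d\omega.$$
So $b_\omega(1)\ge\beta/(1+\beta)\ge\frac12\min\{1,\beta\}$.

Each $h\in A_0$ has some $h_1\in A$ with $|h_1|\le|h|$ and $hU\cap h_1U\neq\emptyset$. A geodesic from $o$ to this intersection meets $B(ho,D)$ and $B(h_1o,D)$. Hence
$$|h_1^{-1}h|\le|h|-|h_1|+4D.$$
For fixed $h_1$, the points $h_1^{-1}ho$ form a separated subset of $Ho$. So $\sum_{h\in A_0}e^{-s|h|}\lesssim\beta(1+\Pi_H)$, which gives the first bound.

If all lengths in $A_0$ lie in $(L-1,L+1)$, then $|h_1^{-1}h|\le4D+2$, so $|A_0|\lesssim|A|$. This gives the second bound. ∎

**Lemma 6.** *For every closed $H\le G$, we have $\int_E\chi^i_{H^g}\,d\lambda(g)\lesssim\Pi_H$.*

*Proof.* Let $Z$ be a maximal separated subset of $Ho\setminus B(o,2D)$. For each $z\in Z$ fix a geodesic $[o,z]$. Let $x_z$ and $x'_z$ be its points at distance $\max\{0,(d(o,z)-L)/2\}$ from $o$ and from $z$ respectively.

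Let $g\in E$, and let $h\in H^g$ be $i$-transverse with $L-1<|h|<L+1$. Put $x=g^{-1}o$. By Lemma 2(b), $|ghg^{-1}|=d(x,hx)>2D$. So some $z\in Z$ lies within $1$ of $ghx$. Write $z=ghy$. Then $d(x,y)\le1$, so $y\in U$ by (G1).

By Lemma 2(b), the geodesic $[o,z]$ meets $B(go,D)$ and $B(gho,D)$, and
$$d(o,z)=2|g|+L+O(1),\qquad d(gho,z)=|g|+O(1).$$
Hence $go$ and $gho$ lie within a constant $C$ of $x_z$ and $x_z'$ respectively. In particular, for given $g$ and $z$, only boundedly many separated points $ho$ can occur. Therefore
$$e^{-2s|g|}e^{-sL}n^i_{H^g}(L)\lesssim\sum_{z\in Z,\ d(go,x_z)\le C}e^{-sd(o,z)}.$$
Integrate over $g\in E$. ∎

**Proof of Theorem B.** We may assume $\delta_H<s$ almost surely. The general case follows by enlarging $I$ and letting $s'\downarrow s$. Thus $\Pi_H<\infty$ almost surely.

Suppose first that $P<\infty$. Proposition 4 and Lemma 5 give, almost surely,
$$\int_W\frac{\Pi^i_{H^g}}{1+\Pi_{H^g}}\,d\lambda(g)\lesssim1.$$
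Take expectations, using that $H^g$ has the law of $H$ and that $\lambda(W)\gtrsim P$. Summing over $i$ gives
$$\mathbb E\min\{1,\Pi_H\}\lesssim1/P.\tag{3}$$

Now consider $u(H)=\int_W\chi^i_{H^g}\,d\lambda(g)$. Proposition 4 and Lemma 5 give $u(H)\lesssim1$, while Lemma 6 gives $u(H)\lesssim\Pi_H$. By (3),
$$P\cdot\mathbb E\chi_H^i\lesssim\mathbb E\,u(H)\lesssim\mathbb E\min\{1,\Pi_H\}\lesssim1/P.$$
Summing over $i$ proves the theorem in this case.

Suppose now that $P=\infty$, so that $\lambda(E)=\infty$. Assume that $\theta=\mathbb E\chi^i_H>0$. For $E_0\subset E$ of finite measure, the variable $\int_{E_0}\chi^i_{H^g}d\lambda$ is at most $\lambda(E_0)$ and has mean $\theta\lambda(E_0)$. So it is at least $\theta\lambda(E_0)/2$ with probability at least $\theta/2$. Since $\lambda(E_0)$ can be arbitrarily large, Lemma 6 contradicts $\Pi_H<\infty$. Hence $\theta=0$ for every $i$. ∎

**Proof of Theorem A(1).** Let $s>0$ satisfy $P_G(2s)=\infty$. If $\{\delta_H\le s\}$ has positive probability, condition on this event. Theorem B gives $n_H(L)=0$ almost surely for all large integers $L$. Then $H$ is compact, a contradiction.

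Apply this to all positive rational $s<\delta_G/2$, and to $s=\delta_G/2$ when $G$ is of divergence type. ∎

**Proof of Corollary C.** The hypothesis implies that $G$ is of divergence type. So the constant $\varepsilon=\delta_H-\delta_G/2$ is positive, and the hypothesis gives $P_G(2\delta_H)\gtrsim1/\varepsilon$. Theorem B with $I=[\delta_G/2,\delta_G]$ yields
$$\mathbb P(n_H(\ell)\ge1)\lesssim\varepsilon^2e^{\delta_H\ell}\qquad(\ell\ge L_0).$$
An element as in the definition of $p_L$ has a power with displacement in $[L_0,L_0+L]$. Summing over $\ell\in\{L_0,L_0+1,\dots\}$ with $\ell\le L_0+L$ gives
$$p_L\lesssim\varepsilon^2e^{\delta_HL}=\varepsilon^2e^{\varepsilon L}e^{\delta_GL/2}.$$
If $\varepsilon L\le1$, this is the claim. Otherwise $\varepsilon>1/L\ge\frac{\delta_G}4e^{-\delta_GL/4}$. ∎

## 5. Proof of Theorem A(2)

Fix $\sigma\in(0,\infty)$. By conditioning, it suffices to prove that $\delta_G\le\sigma$ whenever $H$ is almost surely of divergence type with $\delta_H\le\sigma$.

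Biringer and Tamuz [BT] show that the modular function of an IRS is almost surely the restriction of that of $G$. So $H$ is almost surely unimodular. We choose its Haar measure measurably in $H$, as in [BT]. For $\delta_H<s\le\sigma+1$, put
$$Q(x,y)=\int_He^{-sd(x,hy)}dh.$$
This kernel is symmetric and $H$-invariant in each variable. In this section, implicit constants may also depend on $\sigma$ and the law of $H$.

**Step 1: a shadow lemma.** Let $Y_j$ be the set of closed subgroups containing a $j$-transverse element. Every non-compact $H$ lies in some $Y_j$.

By Poincaré recurrence, almost every $H\in Y_j$ contains elements $\gamma_j=a_j^nha_j^{-n}$, with $h$ $j$-transverse and $n\ge n_0$ arbitrarily large. By (G3) and Lemma 2(b),
$$\gamma_j^{\pm1}\{\rho_j\le9\}\subset\{\rho_j=10\},\tag{4}$$
and $|\gamma_j|>2D$ for large $n$. Since $\gamma_j^{\pm1}o\in V_j$, such a $\gamma_j$ is $i$-transverse for both $i\ne j$.

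Hence almost every $H$ lies in all three sets $Y_j$, and so contains such elements $\gamma_1,\gamma_2,\gamma_3$. Call $H$ *good* if they can be chosen with $|\gamma_j|<M$. Fix $M$ so that $H$ is good with probability at least $3/4$.

For $g\in G$, let $j$ be the least index with $g^{-1}o\notin V_j$, and put $O(g)=g\{\rho_j>9\}$. Every geodesic from $o$ to $O(g)$ meets $B(go,D)$. If $H^g$ is good, then (4) shows that every $H$-invariant measure $\omega$ satisfies
$$\int_{O(g)}e^{-sd(go,y)}d\omega(y)\gtrsim\int_Xe^{-sd(go,y)}d\omega(y).\tag{5}$$

Let $S_r=\{g:r\le|g|<r+1\}$. For each $y$, the set of $g\in S_r$ with $y\in O(g)$ has bounded volume. Integrating (5) therefore gives
$$\int_{g\in S_r,\ H^g\text{ good}}Q(go,o)\,dg\lesssim e^{sr}Q(o,o).\tag{6}$$

**Step 2: a reverse Cauchy–Schwarz inequality.** Let $H^g$ be good and put $z=go$. We claim that, for all $s$ sufficiently close to $\delta_H$ (depending on $H$ and $g$),
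$$Q(o,o)\,Q(z,z)\lesssim Q(o,z)^2.\tag{7}$$

Choose $A\subset H$ with two properties:

* the sets $O(h_1g)$, $h_1\in A$, are disjoint;
* for each $h\in H$, the set $O(hg)$ meets some $O(h_1g)$ with $h_1\in A$ and $d(o,h_1z)\le d(o,hz)+1$.

To do so, extend the family maximally among the elements with $n\le d(o,hz)<n+1$, for $n=0,1,\dots$ in turn. Put $\Phi=\sum_{h_1\in A}e^{-sd(o,h_1z)}$. Applying (5) at each $h_1g$ gives
$$Q(o,z)\gtrsim\Phi\,Q(z,z).\tag{8}$$

Take $h\in H$, a corresponding $h_1$, and $y\in O(hg)\cap O(h_1g)$. Put $x=h_1z$ and $R=|g|+10D$. If $d(x,ho)\le R$, then $|h|\ge d(o,x)-R$.

Otherwise $d(x,hz)>10D$. A geodesic $[o,y]$ then meets $B(x,D)$ first, and meets $B(hz,D)$ at a point $y'$ more than $8D$ later. The geodesics $[y,y']$, $[y',hz]$ and $[hz,ho]$ all avoid $B(x,D)$. If $j$ is the index defining $O(h_1g)$, then (G1) gives $\rho_j((h_1g)^{-1}ho)>6$. So $[o,ho]$ meets $B(x,D)$, and $|h|\ge d(o,x)+d(x,ho)-2D$.

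Integrating over $h$ in the two cases, we obtain
$$Q(o,o)\lesssim\Phi\,\big(Q(z,o)+C_{H,g}\big),$$
where $C_{H,g}<\infty$ does not depend on $s$. By divergence, $Q(z,o)\to\infty$ as $s\downarrow\delta_H$. Together with (8) and symmetry, this proves (7).

**Step 3: symmetry.** As in [GL1], we pair $g$ with $g^{-1}$. The set
$$\Omega=\{(g,H):g\in S_r,\ H\text{ and }H^g\text{ good}\}$$
has measure at least $\mathrm{vol}(S_r)/2$. Since $G$ is unimodular, $(g,H)\mapsto(g^{-1},H^g)$ is a measure-preserving involution of $\Omega$.

Take $s=\delta_H+1/n$. The involution inverts the ratio $Q(go,go)/Q(o,o)$, so this ratio is at least $1$ on at least half of $\Omega$. Inequality (7) holds outside a subset of $\Omega$ whose measure tends to $0$ as $n\to\infty$.

For large $n$ we therefore have $Q(go,o)\gtrsim Q(o,o)$ on a subset of $\Omega$ of measure at least $\mathrm{vol}(S_r)/8$. By (6), $\mathrm{vol}(S_r)\lesssim e^{(\sigma+1/n)r}$. Letting $n\to\infty$ gives $\mathrm{vol}(S_r)\lesssim e^{\sigma r}$ for every $r$. Hence $\delta_G\le\sigma$. ∎

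## 6. Optimality

### Proof of Theorem D(1)

The lower bound is Corollary C. For the upper bound, let $\Gamma$ be a uniform lattice, let $a\in\Gamma$ have infinite order, and write $\delta=\delta_G=\delta_\Gamma$. By [Coo], a ball of radius $k$ contains $uo$ for at most $Ce^{\delta k}$ elements $u\in\Gamma$.

We use Olshanskii's Greendlinger lemma for large powers [Ol, §4 and Lemma 6.6], in the following form.

> There is $m_0$ such that, for every $\mu'>0$ and all large multiples $n$ of $m_0$, the following holds. Every word geodesic from $1$ to a nontrivial element of the normal closure $N$ of $a^n$ passes near two points $u$ and $ua^m$, in this order, with $(1-\mu')n\le|m|\le n$. Here "near" means within a distance independent of $n$.

Put $L=|a^n|$. A *$t$-cut* of $\gamma\in\Gamma$ is a factorisation $\gamma=ua^{\pm n}v$ in $\Gamma$ with
$$|u|+L+|v|\le|\gamma|+t.$$
Fix $\mu\in(0,1/4)$ and put $t=\mu L$. Take $\mu'$ small and $n$ large. By the quoted lemma and the Morse lemma, every nontrivial element of $N$ has a $t$-cut. We will show that
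$$\delta_N\le\delta/2+Ce^{-(1-2\mu)\delta L/4}.\tag{9}$$
This suffices. Indeed, the IRS $gNg^{-1}$, with $g\Gamma$ uniform in $G/\Gamma$, is ergodic and has $p_{L+O(1)}=1$, and the admissible values of $L$ have bounded gaps.

Gromov products are based at $o$, and $\vartheta$ is a constant with $(x|z)\ge\min\{(x|y),(y|z)\}-\vartheta$. The chain inequality used to construct visual metrics gives $K\ge1$ such that, for all chains in $X$,
$$4^{-(x_0|x_m)/K}\le2\sum_{j<m}4^{-(x_j|x_{j+1})/K}.\tag{10}$$
Assume $L\ge3K$ and $t\ge2\vartheta$. The *level* of a cut is $\lfloor|u|/K\rfloor$. With $z=ua^{\pm n}o$, the $t$-cut inequality reads $|u|+L+d(o,z)-2(z|\gamma o)\le t$. Hence:

$(*)$ If $\gamma=ua^{\pm n}v$ is a $t$-cut and $(\gamma o|\gamma'o)\ge|u|+L$, then $\gamma'$ has a $2t$-cut of the same level.

**Removing cuts roughly from left to right.** Let $\gamma_0=\gamma\in N$ and $c_0=R_0=0$. If $\gamma_j\ne1$, choose a $2t$-cut $\gamma_j=u_ja^{\pm n}v_j$ whose level is least among the levels $\ge c_j$. We check below that one exists. Put
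$$\gamma_{j+1}=u_jv_j\in N,\qquad\tau_j=(u_jo|\gamma_{j+1}o),\qquad k_j=|u_j|-\tau_j,\qquad q_j=\lfloor(\tau_j-2L)/K\rfloor.$$
A binary counter determines where the next search starts. Let $R_{j+1}$ be the least multiple of $2^{-q_j}$ that exceeds $R_j$. Write it as an odd multiple of $2^{-c_{j+1}}$, so that $c_{j+1}\le q_j$.

The cut inequality gives $(u_jo|\gamma_jo)\ge|u_j|-t$. Since also $|\gamma_{j+1}|=|u_j|+|v_j|-2k_j$, we get
$$|\gamma_j|-|\gamma_{j+1}|\ge2k_j+L-2t,\qquad(\gamma_jo|\gamma_{j+1}o)\ge\tau_j-t-\vartheta\ge Kq_j+\tfrac32L.\tag{11}$$

To see that the required cut exists, take a $t$-cut of $\gamma_j$, of level $\ell$, and suppose that $\ell<c_j$. Let $i<j$ be the last index with $c_i\le\ell$. Then $c_i\le\ell<c_{i+1}\le q_i$, and $q_i$ is at most the level chosen at step $i$. So $\gamma_i$ has no $2t$-cut of level $\ell$.

For $i\le m<j$ we have $q_m\ge c_{m+1}>\ell$, so $(R_m,R_{m+1}]$ contains no multiple of $2^{-\ell}$. Thus $R_{i+1}<\dots<R_j$ lie between two consecutive multiples of $2^{-\ell}$. For each $b\ge1$, fewer than $2^b$ of these indices $m$ can therefore have $q_m=\ell+b$. Hence $\sum_{i\le m<j}4^{-q_m}\le4^{-\ell}$. By (10) and (11),
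$$(\gamma_io|\gamma_jo)\ge K\ell+\tfrac32L-\tfrac12K\ge K(\ell+1)+L.$$
By $(*)$, $\gamma_i$ has a $2t$-cut of level $\ell$, a contradiction.

**Counting.** By (11), the process reaches $\gamma_m=1$ for some $m$, and
$$\sum_{j<m}(2k_j+L-2t)\le|\gamma|.\tag{12}$$
In particular $mL\le2|\gamma|$. The number of binary digits equal to $1$ increases by at most $1-(q_j-c_{j+1})$ from $R_j$ to $R_{j+1}$. So $\sum_j(q_j-c_{j+1})\le m$.

Since $|u_{j+1}|\ge Kc_{j+1}$, we have
$$\tau_j-\tau_{j+1}\le K(q_j-c_{j+1})+K+2L+k_{j+1}.$$
So the total downward variation of $(\tau_j)$ is at most $7|\gamma|$. Put $\tau_{-1}=0$ and $\Delta_j=\lfloor\tau_j\rfloor-\lfloor\tau_{j-1}\rfloor$. Since $\tau_{m-1}=0$, we obtain
$$\sum_{j<m}(k_j+|\Delta_j|)\le16|\gamma|.\tag{13}$$

The point $u_jo$ lies within $k_j+O(1)$ of the point of $[o,\gamma_{j+1}o]$ at distance $\lfloor\tau_j\rfloor$ from $o$. Moreover $\gamma_j=u_ja^{\pm n}u_j^{-1}\gamma_{j+1}$. Reconstructing backwards from $\gamma_m=1$, each sequence $(\lfloor k_j\rfloor,\Delta_j)_{j<m}$ arises from at most $\prod_jCe^{\delta\lfloor k_j\rfloor}$ elements $\gamma$. By (12) and (13), for $0<\eta\le1$,
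$$P_N(\delta/2+16\eta)\le\sum_{m\ge0}\Big(Ce^{-\delta(L-2t)/2}\sum_{k\ge0}\sum_{\Delta\in\mathbb Z}e^{-\eta(k+|\Delta|)}\Big)^m.$$
The double sum is $O(\eta^{-2})$. So the series converges when $\eta$ is a large constant times $e^{-\delta(L-2t)/4}$. This proves (9). ∎

### Proof of Theorem D(2)

We adapt a construction suggested in [AGV]. Let $F_2=\langle a,b\rangle$ act either on one point, or on $\mathbb P^1(\mathbb F_\ell)$, for an odd prime $\ell$, through the matrices $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. By Selberg's theorem (see [Lu]), the Laplacians $\Delta=4-A$ of these Schreier graphs have a uniform spectral gap. Here $A$ denotes the adjacency operator.

Choose such a graph $\Sigma$ with $m$ vertices, where $p\le1/m\lesssim p$. Let $v$ be a vertex fixed by $a$, and let $N$ be the normal closure of $a^L$ in the stabiliser of $v$. A uniformly random conjugate of $N$ is an ergodic IRS with $p_L\ge1/m$.

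The Schreier graph $\Lambda$ of $N$ covers $\Sigma$. The lifts of the $a$-loop at $v$ form disjoint $L$-cycles, and every other edge of $\Lambda$ is a bridge. We bound $\|A_\Lambda\|$ by constructing a positive supersolution.

For a function $\psi$ on $\Sigma$ and an oriented edge $e$ from $e^-$ to $e^+$, put $u_e=3\psi(e^+)-\psi(e^-)$. If $e'$ ranges over the three non-backtracking successors of $e$, then
$$u_e-\tfrac13\sum_{e'}u_{e'}=\Delta\psi(e^+).$$
Let $\eta=4\cdot3^{-L/2}$ and $F_\psi(x)=\eta1_{x=v}+2\sum_{e^+=x}u_e^2$. For counting measure, $\|F_\psi\|_2\le\|F_\psi\|_1\le\eta+C\|\psi\|_2^2$.

So for large $L$, uniformly in $m$, the map $\psi\mapsto\Delta^{-1}(F_\psi-\operatorname{mean}F_\psi)$ preserves an $\ell^2$-ball of radius $O(\eta)$. Brouwer's theorem gives $\psi$ with
$$\Delta\psi=F_\psi-\kappa,\qquad0\le\kappa\lesssim\eta/m,\qquad|u_e|\lesssim\eta.$$
Put $t_e=(1+u_e)/\sqrt3$. Since $(1+u)^{-1}\le1-u+2u^2$ for small $u$,
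$$t_e^{-1}+\sum_{e'}t_{e'}\le\sqrt3\,\big(2+\kappa-\eta1_{e^+=v}\big).\tag{14}$$
Both orientations of the loop at $v$ have the same weight, which we call $t$.

Root $\Lambda$ and define $f>0$ outwards from the root. Across a bridge lying over $e$, multiply by $t_e$. On a cycle $x_0,\dots,x_{L-1}$ entered at $x_0$, put
$$f(x_j)=f(x_0)\,\frac{t^j+t^{L-j}}{1+t^L}.$$
At $x_j\ne x_0$, the cycle contributes $t+t^{-1}$ to $Af/f$. At $x_0$, it contributes at most $2t+2t^{L-1}\le2t+\sqrt3\,\eta$.

So (14) gives $Af\le\sqrt3(2+\kappa)f$ away from the root. At the root, $Af/f\le4/\sqrt3+O(\eta)<2\sqrt3$. By the Schur test, $\|A_\Lambda\|\le\sqrt3(2+\kappa)$.

Grigorchuk's cogrowth formula [Gr] states that $\|A_\Lambda\|=2\sqrt3\cosh(\delta_N-\delta_G/2)$ when $\delta_N\ge\delta_G/2=\frac12\log3$. Hence $(\delta_N-\delta_G/2)^2\le\kappa\lesssim p\,3^{-L/2}$. ∎

## 7. Proof of Theorem E

Here $|g|$ is word length and $\delta=\delta_G>0$. Sphere sizes are submultiplicative, so $P_G(\delta)=\infty$. Suppose, after conditioning, that $\delta_H\le\delta/2$ almost surely.

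Fix a non-elementary acylindrical action of $G$ on a geodesic hyperbolic space $Y$, with base point $y$. Put $\|g\|=d_Y(y,gy)$, so that $\|g\|\lesssim|g|$. Gromov products are based at $y$. Call $(k,f,v)\in G^3$ *$B$-aligned* if
$$(k^{-1}y|fy)\le B,\qquad(f^{-1}y|vy)\le B,\qquad\|f\|\ge\ell(B),$$
where $\ell(B)$ is chosen as follows.

If $\ell(B)$ is large, a geodesic $[y,kfvy]$ passes near $ky$ and $kfy$, in this order, within a distance depending only on $B$. Suppose $(k',f,v')$ is also aligned, has the same product, and satisfies $\lfloor\|k'\|\rfloor=\lfloor\|k\|\rfloor$. Then $k^{-1}k'$ moves both $y$ and $fy$ by an amount bounded in terms of $B$. By acylindricity, we can therefore choose $\ell(B)$ so that:

$(**)$ For $B$-aligned triples, the data $f$, $kfv$ and $\lfloor\|k\|\rfloor$ determine $k$ up to a number of choices depending only on $B$.

Call $H$ *good* if there is an integer $B\le M$ such that, for all $k,v\in G$, some $f\in H$ with $|f|\le M$ makes $(k,f,v)$ $B$-aligned.

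By Osin [Os], an infinite IRS of $G$ almost surely acts non-elementarily on $Y$. It then contains three pairwise independent loxodromic elements. For large $B$, each of the two Gromov product conditions excludes at most one of their $n$-th powers, for every $n$. So we can fix $M$ such that $H$ is good with probability at least $3/4$.

Let $0<\eta<1$, $s=\delta/2+\eta$ and $t=\delta/2+2\eta$. Put
$$Q(g)=\sum_{h\in H}e^{-s|g^{-1}h|}<\infty,\qquad\mathcal G=\{g:H^g\text{ is good}\}.$$
We claim that, uniformly in $g$, $n$ and $\eta$,
$$\sum_{k:\ \lfloor\|k\|\rfloor=n,\ gk\in\mathcal G}e^{-s|k|}Q(gk)\lesssim Q(g).$$
Given such a $k$ and $h\in H$, put $v=(gk)^{-1}h$, and choose $f\in H^{gk}$ as in the definition of good. Then $h'=gkfv$ lies in $H$, and $|g^{-1}h'|\le|k|+M+|v|$. By $(**)$, the map $(k,h)\mapsto h'$ has bounded fibres. This proves the claim.

Since $\|k\|\lesssim|k|$, summing over $n$ gives
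$$\sum_{g'\in\mathcal G}e^{-t|g^{-1}g'|}Q(g')\lesssim\eta^{-1}Q(g).$$
By the Schur test, the kernel $e^{-t|g^{-1}g'|}$ has norm $O(1/\eta)$ on $\ell^2(\mathcal G)$. Test it on the function $e^{-t|g|}$ and take expectations. Since $\mathbb P(g,g'\in\mathcal G)\ge1/2$,
$$J:=\sum_{g,g'\in G}e^{-t(|g|+|g^{-1}g'|+|g'|)}\lesssim\eta^{-1}P_G(2t).\tag{15}$$

For a lower bound, choose a geodesic spanning tree of the Cayley graph, rooted at $1$. Let $T_w$ consist of $w$ and its descendants, and let $\lambda$ be the measure with weights $e^{-2t|g|}$. If $w$ is the last common ancestor of $g$ and $g'$, then $|g^{-1}g'|\le|g|+|g'|-2|w|$. Summing a geometric series over common ancestors and applying Cauchy–Schwarz,
$$J\gtrsim\sum_w\frac{\lambda(T_w)^2}{\lambda(w)}\ge\frac{\big(\sum_w\lambda(T_w)\big)^2}{P_G(2t)}\ge\frac{P_G'(2t)^2}{P_G(2t)}.$$
With (15), this gives $|(\log P_G)'(\delta+4\eta)|\lesssim\eta^{-1/2}$. The right side is integrable at $\eta=0$. So $P_G(\delta)<\infty$, a contradiction. ∎

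## References

* [ABEM] J. Athreya, A. Bufetov, A. Eskin, M. Mirzakhani, *Lattice point asymptotics and volume growth on Teichmüller space*, Duke Math. J. 161 (2012).
* [AC] G. Arzhantseva, C. Cashen, *Cogrowth for group actions with strongly contracting elements*, arXiv:1803.05782.
* [AGV] M. Abért, Y. Glasner, B. Virág, *The measurable Kesten theorem*, Ann. Probab. 44 (2016).
* [B+] H. Bradford, C. Cashen, F. Fournier-Facio, N. Matte Bon, H. Petyt, *GAGTA 2023 problem session*, arXiv:2310.04207.
* [BMT] P. Bonfert-Taylor, K. Matsuzaki, E. Taylor, *Large and small covers of a hyperbolic manifold*, J. Geom. Anal. 22 (2012).
* [BT] I. Biringer, O. Tamuz, *Unimodularity of invariant random subgroups*, Trans. Amer. Math. Soc. 369 (2017).
* [CGYZ] I. Choi, I. Gekhtman, W. Yang, T. Zheng, *Confined subgroups in groups with contracting elements*, arXiv:2405.09070.
* [Coo] M. Coornaert, *Mesures de Patterson–Sullivan sur le bord d'un espace hyperbolique au sens de Gromov*, Pacific J. Math. 159 (1993).
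* [Cou] R. Coulon, *Patterson–Sullivan theory for groups with a strongly contracting element*, Ergodic Theory Dynam. Systems 44 (2024).
* [DY1] L. Ding, W. Yang, *Sublinear projection tracking in acylindrically hyperbolic groups*, arXiv:2607.25555.
* [DY2] L. Ding, W. Yang, *Growth gaps and exponential genericity in acylindrically hyperbolic groups*, arXiv:2607.25578.
* [GL1] I. Gekhtman, A. Levit, *Critical exponents of invariant random subgroups in negative curvature*, arXiv:1804.02995.
* [GL2] I. Gekhtman, A. Levit, *Stationary random subgroups in negative curvature*, arXiv:2303.04237.
* [Gr] R. Grigorchuk, *Symmetrical random walks on discrete groups*, in Multicomponent Random Systems, Dekker, 1980.
* [Lu] A. Lubotzky, *Discrete Groups, Expanding Graphs and Invariant Measures*, Birkhäuser, 1994.
* [MYJ] K. Matsuzaki, Y. Yabuki, J. Jaerisch, *Normalizer, divergence type and Patterson measure for discrete groups of the Gromov hyperbolic space*, arXiv:1511.02664.
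* [Ol] A. Yu. Olshanskii, *On residualing homomorphisms and G-subgroups of hyperbolic groups*, Internat. J. Algebra Comput. 3 (1993).
* [Os] D. Osin, *Invariant random subgroups of groups acting on hyperbolic spaces*, Proc. Amer. Math. Soc. 145 (2017).
* [Pa] W. Paschke, *Lower bound for the norm of a vertex-transitive graph*, Math. Z. 213 (1993).
* [Ya] W. Yang, *Conformal dynamics at infinity for groups with contracting elements*, arXiv:2208.04861.
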